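\documentclass[11pt]{amsart}

\title{Sets Without Large Additive or Multiplicative Sidon Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\OK{\mathcal{O}_K}

\begin{document}

\begin{abstract}
We construct arbitrarily large finite sets $A\subset\R$ in which every additive Sidon subset and every multiplicative Sidon subset has size at most
\[
|A|^{3/5-c},
\]
where $c>0$ is an absolute constant. Over the integers we obtain the bound $|A|^{3/5-c/\log\log|A|}$. It follows that the exponent $2/3$, attained by examples of Roche-Newton and Warren, Green and Peluse, and Shkredov, is not the correct one in the Sidon sum-product problem of Klurman and Pohoata.
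\end{abstract}

\maketitle

\section{Introduction}
A set $S$ of positive real numbers is an \textit{additive Sidon set} if its nonzero differences are all distinct, and a \textit{multiplicative Sidon set} if its ratios other than $1$ are all distinct. More generally, a subset $S$ of an abelian group is \textit{$k$-Sidon} if each nonzero element has at most $k$ representations $s-s'$ with $s,s'\in S$. For a finite set $A\subset\R^{>0}$, let
\[
s_k^+(A)\quad\text{and}\quad s_k^\times(A)
\]
be the sizes of the largest $k$-Sidon subsets of $A$ under addition and under multiplication. We drop the subscript when $k=1$. A theorem of Koml\'os, Sulyok, and Szemer\'edi \cite{KSS} gives
\[
s^+(A)\gg|A|^{1/2}\quad\text{and}\quad s^\times(A)\gg|A|^{1/2}.
\]
The first bound is sharp for arithmetic progressions and the second for geometric progressions.

The sum-product phenomenon suggests that no set is extremal for both. Klurman and Pohoata \cite{Pohoata} therefore asked how large $\max\{s^+(A),s^\times(A)\}$ must be. Shkredov \cite{Shkredov} proved that
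\[
\max\{s_k^+(A),s_k^\times(A)\}\gg|A|^{1/2+\delta}
\]
for some absolute constants $k$ and $\delta>0$, and Jing and Mudgal \cite{JingMudgal} proved related bounds for sets of integers. The strongest guess, a lower bound of $|A|^{1-o(1)}$, is false. Roche-Newton and Warren \cite{RNW}, Green and Peluse (unpublished), and Shkredov \cite{Shkredov} found sets with
\[
\max\{s^+(A),s^\times(A)\}\ll|A|^{2/3}.
\]
To our knowledge this exponent has not been improved since. It is also a natural candidate for the truth, because random deletion produces a Sidon subset of size $|A|^{2/3-o(1)}$ whenever the additive or the multiplicative energy of $A$ is $|A|^{2+o(1)}$. We show that the correct exponent is \textit{not} $2/3$, and that over $\R$ it is strictly less than $3/5$.

\begin{theorem}
There is an absolute constant $c>0$ for which there are arbitrarily large finite sets $A\subset\R^{>0}$ satisfying
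\[
\max\{s_k^+(A),s_k^\times(A)\}\leq\sqrt k\,|A|^{3/5-c}\quad\text{for every }k\geq1.
\]
\end{theorem}

These sets are built from number fields of large degree. A parallel argument with small primes in place of units works over the integers.

\begin{theorem}
There is an absolute constant $c>0$ for which there are arbitrarily large finite sets $A$ of positive integers satisfying
\[
\max\{s_k^+(A),s_k^\times(A)\}\leq\sqrt k\,|A|^{3/5-c/\log\log|A|}\quad\text{for every }k\geq1.
\]
\end{theorem}

We do not improve the lower bounds, and the exact exponent remains open in both settings. Over $\R$, and for large fixed $k$, it now lies strictly between $1/2$ and $3/5$.

\section{Background}
Our construction starts from the Balog--Wooley example \cite{BalogWooley}, the product of a geometric progression and an interval. Bloom, Sawin, Schildkraut, and Zhelezov (BSSZ) \cite{BSSZ} used a high-dimensional version of it to disprove the sum-product conjecture over $\R$. Lavine \cite{Lavine} observed that, when the additive scale is much larger than the multiplicative one, this version absorbs lower-order terms, and deduced a power saving for $AA+A$ and other monic Minkowski polynomials. (For $AA+A$, see also Roche-Newton, Schildkraut, and Warren \cite{RNSW}.) That observation is what takes us below $3/5$.

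We borrow one further idea. Erd\H{o}s \cite{Erdos} bounded multiplicative Sidon sets by splitting each element into two factors, and the example of Roche-Newton and Warren \cite{RNW} accordingly consists of products of a small prime and a large prime. We split our additive box in the same way.

Let $K$ be a totally real number field of degree $d$, with discriminant $\Delta_K$ and embeddings $\sigma_1,\dots,\sigma_d$. Following \cite{BSSZ}, put
\[
B^+(X)=\{x\in\OK:\max_i|\sigma_i(x)|\leq X\}
\]
and
\[
B^\times(Y)=\{u\in\OK^\times:\max_i\big|\log|\sigma_i(u)|\big|\leq Y\}.
\]
The first lemma combines Lemmas 3.1, 3.3, and 3.5 of \cite{BSSZ}. The second is Lemma 3.4 there.

\begin{lemma}[Bloom, Sawin, Schildkraut, Zhelezov]
If $d\geq2$ and $X,Y\geq1$, then
\[
X^d\Delta_K^{-1/2}\leq|B^+(X)|\leq(2X+1)^d
\]
and
\[
Y^{d-1}d^{-1/2}\Delta_K^{-1}\leq|B^\times(Y)|\leq10(5Y+1)^{d-1}.
\]
\end{lemma}

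\begin{lemma}[Bloom, Sawin, Schildkraut, Zhelezov]
Let $\varphi=(1+\sqrt5)/2$. If $u\in\OK^\times$ satisfies $\varphi^{-1}<|\sigma_i(u)|<\varphi$ for every $i$, then $u=\pm1$.
\end{lemma}

The fields come from \cite{Martinet}, and we control product sets with the energy bound of \cite{Solymosi}. Here $E^\times(U,V)$ counts the solutions of $ab=a'b'$ with $a,a'\in U$ and $b,b'\in V$.

\begin{theorem}[Martinet]
For some absolute constant $C_0\geq1$, there are totally real number fields $K$ of arbitrarily large degree $d$ with $\Delta_K\leq C_0^d$.
\end{theorem}

\begin{lemma}[Solymosi]
There is an absolute constant $C_1$ such that every finite set $U\subset\R^{>0}$ with $|U|\geq2$ satisfies
\[
E^\times(U,U)\leq C_1|U+U|^2\log|U|.
\]
\end{lemma}

All our bounds on Sidon sets come from the following form of the Erd\H{o}s--Tur\'an argument \cite{ErdosTuran}.

\begin{lemma}
Let $S$ be a finite $k$-Sidon subset of an abelian group. Suppose $S$ is covered by at most $m$ sets, called cells, and that the difference of any two elements of the same cell lies in a fixed finite set $D$. Then
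\[
|S|\leq m+\sqrt{km|D|}.
\]
\end{lemma}

\begin{proof}
Partition $S$ into at most $m$ parts $S_i$, each inside one cell. Every ordered pair of distinct elements of one part represents a nonzero element of $D$. By Cauchy--Schwarz,
\[
\frac{|S|^2}{m}-|S|\leq\sum_i|S_i|(|S_i|-1)\leq k|D|.
\]
So if $|S|>m$, then $(|S|-m)^2\leq km|D|$.
\end{proof}

\section{Sketch of the Proof}
In this section we take $k=1$ and ignore factors of the form $C^d$ with $C$ absolute. Let $P_1,P_2$ be additive boxes, so that $P=P_1P_2$ is a dense subset of a box of radius $X$. Let $\Gamma$ be a geometric progression with transcendental ratio, and consider first the set $\Gamma P$. Each of the $|\Gamma|$ dilates of $P$ has small difference set, so
\[
s^+(\Gamma P)\lesssim|\Gamma||P|^{1/2}.
\]
Using the sets $b\Gamma P_1$, $b\in P_2$, as multiplicative cells, we also get
\[
s^\times(\Gamma P)\lesssim|P_2|+|P_1|\big(|\Gamma||P_2|\big)^{1/2}.
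\]
When $|\Gamma|=|P_1|=N$ and $|P_2|=N^3$, both bounds are $N^3$ while $|\Gamma P|\approx N^5$. This gives the exponent $3/5$.

Now insert a box of units $G\subset B^\times(Y)$ of size $h$, and take $A=\Gamma GP$. On the multiplicative side, this has the same effect as making $\Gamma$ longer by a factor of $h$. On the additive side, treating the dilates $uP$ one at a time would cost a factor of $h$, and we would gain nothing. But if $X$ is large compared with $e^Y$, then the single large box $B^+(Xe^{-Y})$ is of lower order than every one of the dilates:
\[
B^+(Xe^{-Y})\subset uB^+(X)\quad\text{for all }u\in G.
\]
This is the separation of scales used in \cite{Lavine}. Here it lets us tile all the dilates efficiently by translates of the same small box. The short differences inside the $h$ dilates then compete for one set of values, and the cost falls from $h$ to $h^{1/2}$:
\[
s^+(A)\lesssim|\Gamma|\big(h|P|\big)^{1/2},\qquad
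s^\times(A)\lesssim|P_2|+|P_1|\big(h|\Gamma||P_2|\big)^{1/2}.
\]
With $|\Gamma|=|P_1|=N$ and $|P_2|=hN^3$, both bounds are $hN^3$, whereas $|A|\approx h^2N^5$. We therefore save $h^{1/5}$ over $|A|^{3/5}$. Since $h\approx Y^d$, a large constant $Y$ overcomes the factors we ignored, and the saving is a power of $|A|$.

The next two sections make this precise.

\section{Proof of Theorem 1.1}
\begin{remark}
The constants $C_0$ and $C_1$ are those of Section 2. The parameters $Y$ and $Z$ below are absolute constants, and $d$ is taken large in terms of them.
\end{remark}

\begin{proof}[Proof of Theorem 1.1]
Put $C_2=4\cdot10^4C_0^3$, and fix the integers
\[
Y=\lceil40^5C_2^3\rceil,\qquad Z=10\lceil e^Y\rceil,
\]
\[
X_1=Z,\qquad X_2=YZ^3,\qquad X=X_1X_2=YZ^4.
\]
Let $K$ be a field of large degree $d$ given by Theorem 2.3. We regard $K$ as a subfield of $\R$ through $\sigma_1$. Fix a transcendental number $\tau>1$, and define
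\[
\Gamma=\{\tau^j:0\leq j<Z^d\},\qquad G=\{u\in B^\times(Y):u>0\},
\]
\[
P_j=X_j+B^+(X_j/10)\quad(j=1,2),\qquad P=P_1P_2.
\]
Our set is
\[
A=\Gamma GP\subset\R^{>0}.
\]

We begin with the size of $A$. For every $p\in P$ and every $i$,
\[
0.81X\leq\sigma_i(p)\leq1.21X.
\tag{1}
\]
Suppose $\tau^jup=\tau^{j'}u'p'$ with $u,u'\in G$ and $p,p'\in P$. Then $j=j'$, because $\tau$ is transcendental. Hence the unit $u/u'$ equals $p'/p$. As $1.21/0.81<\varphi$, all its conjugates lie in $(\varphi^{-1},\varphi)$, and Lemma 2.2 forces $u=u'$. Therefore
\[
|A|=Z^d|G||P|.
\]
The set $G$ contains half the elements of $B^\times(Y)$. So for large $d$, Lemma 2.1 gives
\[
\Big(\frac{Y}{2C_0}\Big)^d\leq|G|\leq|B^\times(2Y)|\leq(11Y)^d.
\tag{2}
\]
Since $P_j+P_j\subset2X_j+B^+(X_j/5)$ and $X_j\geq10$, the same lemma gives
\[
\Big(\frac{X_j}{10\sqrt{C_0}}\Big)^d\leq|P_j|\leq|P_j+P_j|\leq X_j^d.
\tag{3}
\]
Let $r_j(x)$ be the number of ways to write $x$ as a ratio of two elements of $P_j$. By Cauchy--Schwarz, Lemma 2.4, and $(3)$,
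\begin{align*}
E^\times(P_1,P_2)=\sum_xr_1(x)r_2(x)&\leq\big(E^\times(P_1,P_1)E^\times(P_2,P_2)\big)^{1/2}\\
&\leq C_1X^d\,d\log X_2\leq(2X)^d
\end{align*}
for large $d$. A second application of Cauchy--Schwarz yields
\[
|P|\geq\frac{|P_1|^2|P_2|^2}{E^\times(P_1,P_2)}\geq\Big(\frac{X}{2\cdot10^4C_0^2}\Big)^d.
\]
We also have $|P|\leq|P_1||P_2|\leq X^d$. Together with $(2)$, these bounds show that
\[
\big(Y^2Z^5/C_2\big)^d\leq|A|\leq\big(11Y^2Z^5\big)^d.
\tag{4}
\]
In particular, $|A|\to\infty$ as $d\to\infty$.

We next bound $s_k^+(A)$. Let $\ell=X/Z=YZ^3$, and divide $\R^d$ into a grid of half-open cubes of side $\ell$. A cell is the set of all $x\in\OK$ for which $(\sigma_1(x),\dots,\sigma_d(x))$ lies in a given cube. Differences within a cell belong to $D=B^+(\ell)$, and by Lemma 2.1,
\[
|D|\leq(3YZ^3)^d.
\]
Fix $u\in G$. By $(1)$, the set $\sigma_i(uP)$ lies in an interval of length $X|\sigma_i(u)|$. This interval meets at most $Z|\sigma_i(u)|+2$ intervals of the grid. The separation of scales enters here: since $Z\geq e^Y$, we have $Z|\sigma_i(u)|\geq1$, and so
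\[
Z|\sigma_i(u)|+2\leq3Z|\sigma_i(u)|.
\]
Because $u$ is a unit, the number of cells meeting $uP$ is at most
\[
\prod_{i=1}^d3Z|\sigma_i(u)|=(3Z)^d.
\]
By $(2)$, the set $GP$ is therefore covered by at most $m=(33YZ)^d$ cells. Lemma 2.5 now gives
\[
s_k^+(GP)\leq(33YZ)^d+\sqrt k\,\big(99Y^2Z^4\big)^{d/2}\leq2\sqrt k\,(10YZ^2)^d.
\]
The set $A$ is a union of $Z^d$ dilates of $GP$, and the $k$-Sidon property is preserved under dilation and under passing to subsets. Hence
\[
s_k^+(A)\leq2\sqrt k\,(10YZ^3)^d.
\tag{5}
\]

To bound $s_k^\times(A)$, we apply Lemma 2.5 in the multiplicative group $\R^\times$, with cells
\[
b\,\Gamma GP_1\qquad(b\in P_2).
\]
They cover $A$, and by $(3)$ there are at most $(YZ^3)^d$ of them. The ratio of two elements of one cell lies in
\[
D'=(\Gamma/\Gamma)\cdot B^\times(2Y)\cdot(P_1/P_1).
\]
By $(2)$ and $(3)$,
\[
|D'|\leq2Z^d\cdot(11Y)^d\cdot Z^{2d}=2(11YZ^3)^d.
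\]
It follows that
\[
s_k^\times(A)\leq(YZ^3)^d+\sqrt{2k}\,\big(\sqrt{11}\,YZ^3\big)^d\leq2\sqrt k\,(10YZ^3)^d.
\tag{6}
\]

Finally, we compare $(5)$ and $(6)$ with the lower bound in $(4)$. By our choice of $Y$,
\[
\frac{\max\{s_k^+(A),s_k^\times(A)\}}{|A|^{3/5}}\leq2\sqrt k\,\Big(\frac{10C_2^{3/5}}{Y^{1/5}}\Big)^d\leq2\sqrt k\,4^{-d}\leq\sqrt k\,2^{-d}.
\]
The upper bound in $(4)$ gives $2^{-d}\leq|A|^{-c}$ for
\[
c=\frac{\log2}{\log(11Y^2Z^5)}.
\]
Since $A$ does not depend on $k$, the theorem follows.
\end{proof}

\section{Proof of Theorem 1.2}
The box of units is now replaced by a set of divisors of one integer $Z$. The small box shared by all the dilates becomes a progression of common difference $Z$.

\begin{proof}[Proof of Theorem 1.2]
Let $r$ be large, let $p_1,\dots,p_r$ be the first $r$ primes, and put
\[
G=\Big\{\prod_{i=1}^rp_i^{e_i}:0\leq e_i<32\Big\},\qquad h=|G|=32^r,\qquad Z=\prod_{i=1}^rp_i^{32}.
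\]
Every element of $G$ divides $Z$, and $h\leq Z$. Let $P_1$ be the set of primes in $(Z,2Z]$, and let $P_2$ be the set of primes in $(hZ^3,2hZ^3]$. Choose a prime $\tau>2hZ^3$, and define
\[
\Gamma=\{\tau^j:0\leq j<Z\},\qquad P=P_1P_2,\qquad A=\Gamma GP.
\]
The sets $\Gamma,G,P_1,P_2$ involve disjoint sets of primes, so $|A|=Zh|P_1||P_2|$. By the prime number theorem,
\[
\frac{h^2Z^5}{(\log Z)^2}\ll|A|\leq h^2Z^5\quad\text{and}\quad\log Z\ll r\log r.
\tag{7}
\]

For the additive bound, note that $P\subset(0,X]$ with $X=4hZ^4$. Take as cells the intersections of the residue classes modulo $Z$ with the intervals $(jX,(j+1)X]$, $j\in\Z$. A difference within a cell is a multiple of $Z$ in $(-X,X)$, and there are at most $8hZ^3$ such numbers. For $u\in G$, the set $uP$ consists of multiples of $u$ in $(0,uX]$. It meets at most $Z/u$ residue classes and at most $u$ intervals, and hence at most $Z$ cells. Thus $GP$ is covered by at most $hZ$ cells, and Lemma 2.5 gives
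\[
s_k^+(GP)\leq hZ+\sqrt{8kh^2Z^4}\leq4\sqrt k\,hZ^2.
\]
Summing over the $Z$ dilates of $GP$ that make up $A$, we obtain
\[
s_k^+(A)\leq4\sqrt k\,hZ^3.
\tag{8}
\]

For the multiplicative bound, we again use the cells $b\,\Gamma GP_1$ with $b\in P_2$. There are at most $hZ^3$ of them. Ratios within a cell lie in the set $(\Gamma/\Gamma)(G/G)(P_1/P_1)$, whose size is at most
\[
2Z\cdot63^r\cdot Z^2\leq2^{r+1}hZ^3.
\]
By Lemma 2.5,
\[
s_k^\times(A)\leq hZ^3+\sqrt{2^{r+1}k}\;hZ^3\leq4\sqrt k\,2^{r/2}hZ^3.
\tag{9}
\]

Since $h^{1/5}=2^r$, the bounds in $(7)$ give $|A|^{3/5}\gg2^rhZ^3(r\log r)^{-6/5}$. So for large $r$, the estimates $(8)$ and $(9)$ imply
\[
\max\{s_k^+(A),s_k^\times(A)\}\leq\sqrt k\,2^{-r/3}|A|^{3/5}.
\]
We have $2^r\leq Z\leq|A|\leq Z^7$, so that $\log|A|\ll r\log r$ and $\log r\ll\log\log|A|$. Therefore $r\gg\log|A|/\log\log|A|$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

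\bibitem{BalogWooley}
A.~Balog and T.~D.~Wooley, \emph{A low-energy decomposition theorem}, Q. J. Math. \textbf{68} (2017), 207--226.

\bibitem{BSSZ}
T.~F.~Bloom, W.~Sawin, C.~Schildkraut, and D.~Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{On sequences of integers no one of which divides the product of two others and on some related problems}, Mitt. Forsch.-Inst. Math. Mech. Univ. Tomsk \textbf{2} (1938), 74--82.

\bibitem{ErdosTuran}
P.~Erd\H{o}s and P.~Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{JingMudgal}
Y.~Jing and A.~Mudgal, \emph{Finding large additive and multiplicative Sidon sets in sets of integers}, Math. Ann. \textbf{391} (2025).

\bibitem{KSS}
J.~Koml\'os, M.~Sulyok, and E.~Szemer\'edi, \emph{Linear problems in combinatorial number theory}, Acta Math. Acad. Sci. Hungar. \textbf{26} (1975), 113--121.

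\bibitem{Lavine}
S.~Lavine, \emph{Power-saving bounds for monic Minkowski polynomials}, arXiv:2606.30690.

\bibitem{Martinet}
J.~Martinet, \emph{Tours de corps de classes et estimations de discriminants}, Invent. Math. \textbf{44} (1978), 65--73.

\bibitem{Pohoata}
C.~Pohoata, \emph{Sidon sets and sum-product phenomena}, blog post, 2021.

\bibitem{RNSW}
O.~Roche-Newton, C.~Schildkraut, and A.~Warren, \emph{More sum-product type counterexamples: products with shifts and $AA+A$}, arXiv:2606.24583.

\bibitem{RNW}
O.~Roche-Newton and A.~Warren, \emph{Additive and multiplicative Sidon sets}, Acta Math. Hungar. \textbf{165} (2021), 326--336.

\bibitem{Shkredov}
I.~D.~Shkredov, \emph{On an application of higher energies to Sidon sets}, Combinatorica \textbf{43} (2023), 329--345.

\bibitem{Solymosi}
J.~Solymosi, \emph{Bounding multiplicative energy by the sumset}, Adv. Math. \textbf{222} (2009), 402--408.

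\end{thebibliography}

\end{document}
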